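\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
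\newcommand{\GL}{\operatorname{GL}}

\title[Generalized Centralizers and Images of Multilinear Polynomials]
{Generalized Centralizers and Images of Multilinear Polynomials:
The L'vov--Kaplansky Conjecture for $2\times2$ Matrices over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a multilinear polynomial in noncommuting variables over a
field $\F$. The L'vov--Kaplansky conjecture says that the values of $f$
on $M_n(\F)$ form a vector space. For $n=2$, Kanel-Belov, Malev, and Rowen
proved this over quadratically closed fields, and Malev proved it over the
real numbers. We prove it for $n=2$ over every field, including the
rational numbers, the finite fields, and the fields of characteristic $2$.
More generally, the image of $f$ on any quaternion algebra is $\{0\}$,
$\F$, the space of the elements of trace $0$, or the whole algebra. The
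proof substitutes elements of the generalized centralizers
$\{X:UX=\omega^jXU\}$ into $f$, where $\omega$ is a root of unity. In a
central simple algebra of prime degree $q$, with $\omega$ of order $q$ and
invertible $U$, $V$ such that $UV=\omega VU$, the method shows that the
image contains $\F U+\F V$ as soon as it contains a nonscalar element.
If it also contains an element of nonzero trace, then it contains
$\F+\F U$. We obtain the analogue of the conjecture for octonion division
algebras of characteristic $\ne2$ as well.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Let $\F$ be a field, let $m\ge1$, and let
\begin{equation}
 f=\sum_{\sigma\in S_m}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},
 \qquad c_\sigma\in\F,
 \label{fdef}
\end{equation}
be a multilinear polynomial in noncommuting variables. For an algebra
$\cA$ over $\F$, the elements $f(X_1,\ldots,X_m)$ with $X_i\in\cA$ are
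the values of $f$, and the set $f(\cA)$ of all values is the image of $f$
on $\cA$. We determine this image for the algebra of $2\times2$ matrices
and for all its forms, with no hypothesis on $\F$.

The algebra of $n\times n$ matrices is $M_n(\F)$, its matrix units are
$E_{ij}$, and $\Fbar$ is an algebraic closure of $\F$. We identify $\F$
with the multiples of the unit of an algebra and call its elements
scalars. If $\cA$ is a central simple algebra, then $\tr$ is its reduced
trace, which is the usual trace for $\cA=M_n(\F)$, and $\cA_0$ is the
kernel of $\tr$. The degree of $\cA$ is the square root of its dimension.
A quaternion algebra is a central simple algebra of degree $2$. For
$U\in\cA$ and $\lambda\in\F$, the space
\[
 \cC_\lambda(U)=\{X\in\cA:UX=\lambda XU\}
\]
is called a generalized centralizer of $U$.

Shoda~\cite{Shoda} and Albert and Muckenhoupt~\cite{AM} proved that the
image of $x_1x_2-x_2x_1$ on $M_n(\F)$ consists of all matrices of trace
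$0$. L'vov asked whether other multilinear polynomials behave in the same
way, and the question is also attributed to Kaplansky.

\begin{question}[L'vov {\cite[Problem~1.98]{Dniester}}]
\label{Q1}
Let $f$ be a multilinear polynomial over a field $\F$. Is $f(M_n(\F))$ a
vector space?
\end{question}

The assertion that the answer is positive is the L'vov--Kaplansky
conjecture. Its history is described in the surveys of Kanel-Belov, Malev,
Rowen, and Yavich~\cite{KMRY} and of Bre\v sar and
Mart\'inez~\cite{BM}. Vitas~\cite{Vitas} proved it for $m=3$ over
algebraically closed fields of characteristic $0$. A recent
preprint~\cite{Asymptotic} proves it over $\mathbb C$ when $n$ is large in
terms of $m$. Less is known when $n$ is fixed and $m$ is arbitrary. For
$n=3$ there is a partial classification of the images~\cite{KMR3}. For
$n=2$, Kanel-Belov, Malev, and Rowen~\cite{KMR2} proved the conjecture over
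quadratically closed fields, and Malev~\cite{Malev2014} proved it over
$\mathbb R$. He also showed that over an arbitrary field the image on
$M_2(\F)$ is $\{0\}$, or is $\F$, or contains all matrices of trace $0$.
This left the following case of Question~\ref{Q1}.

\begin{question}[the case left open by Malev {\cite{Malev2014}}]
\label{Q2}
Let $\F$ be any field, and suppose that $f$ has a nonscalar value and a
value of nonzero trace on $M_2(\F)$. Is every matrix in $M_2(\F)$ a value
of $f$?
\end{question}

Malev~\cite{Malev2021} later proved the analogue of the conjecture for
Hamilton's quaternions, and Danchev, Dung, and Son~\cite{DDS} continued
this work for generalized quaternion algebras. The survey of
2026~\cite[Theorem~4.8]{BM} records the theorem on $2\times2$ matrices for
quadratically closed fields, and we know of no earlier answer to
Question~\ref{Q2} for $\F=\mathbb Q$. The difficulty is arithmetic. The
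image is known to contain planes, and over a quadratically closed field
one finds a matrix with a prescribed ratio of eigenvalues in a suitable
plane by solving a quadratic equation. Over $\mathbb Q$ this equation need
not have a solution.

Our main result gives a positive answer to Question~\ref{Q2}, and hence to
Question~\ref{Q1} for $n=2$.

\begin{theorem}
\label{main}
Let $\cA$ be a quaternion algebra over an arbitrary field $\F$, and let
$f$ be a multilinear polynomial over $\F$. Then $f(\cA)$ is one of the
spaces $\{0\}$, $\F$, $\cA_0$, and $\cA$. In particular, $f(M_2(\F))$ is a
vector space for every field $\F$.
\end{theorem}

We prove Theorem~\ref{main} at the end of Section~\ref{twosec}. In
characteristic different from $2$, a finite list of signed sums of the
coefficients $c_\sigma$ decides which of the four spaces occurs (see
Proposition~\ref{odd}).

Our second result is the main step for the elements with distinct
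eigenvalues. It holds in every prime degree.

\begin{theorem}
\label{symbol}
Let $q$ be a prime, let $\omega\in\F$ be a root of unity of order $q$, and
let $\cA$ be a central simple algebra of degree $q$ over $\F$. Let
$U,V\in\cA$ be invertible elements with $UV=\omega VU$, and let $f$ be a
multilinear polynomial with a nonscalar value on $\cA$.
\begin{enumerate}
\item[(a)] We have $\F U+\F V\subseteq f(\cA)$.
\item[(b)] If $f$ has a value of nonzero trace on $\cA$, then
$\F+\F U\subseteq f(\cA)$.
\end{enumerate}
\end{theorem}

The point of part (b) is that the plane $\F+\F U$ can be prescribed. Its
proof is in Section~\ref{rootsec}, after Lemma~\ref{neighbor}.

Our third result concerns octonion algebras. Here a multilinear
polynomial is a linear combination of bracketed words in which each of
$x_1,\ldots,x_m$ occurs once. Kanel-Belov, Malev, Pines, and
Rowen~\cite{KMPR} showed that its image is a vector space under conditions
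on $\F$ that hold for quadratically closed fields and for $\mathbb R$.

\begin{theorem}
\label{oct}
Let $\cO$ be an octonion division algebra over a field $\F$ of
characteristic different from $2$, and let $\cO_0$ be the space of its
elements of trace $0$. The image on $\cO$ of a nonassociative multilinear
polynomial is one of the spaces $\{0\}$, $\F$, $\cO_0$, and $\cO$.
\end{theorem}

Section~\ref{octsec} contains the proof of Theorem~\ref{oct}.

A related result appears in the work of Zhang and Zhu~\cite{ZZ} on generalized
centralizers. They showed that, for $\omega$ of order $q\ge2$, the whole
family of the spaces $\cC_{\omega^j}(U)$ determines a matrix $U$ up to
polynomials with exponents congruent to $1$ modulo
$q$~\cite[Theorem~1.1]{ZZ}. If $U^q$ is a scalar, this means that a
multiple of $U$ can be recognized from its relations of commutativity up
to a factor. Such relations pass from the arguments of a multilinear
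polynomial to its value, and we use them to force a value into the line
$\F U$. Lemma~\ref{lines} proves the similar statement that we need.

Several ingredients have precedents. Kanel-Belov, Malev, and
Rowen~\cite{KMR2,KMR3} substituted matrix units, permuted their indices,
and obtained planes in the image by passing from one substitution to
another. Our argument in characteristic $2$ is close to theirs.
Malev~\cite{Malev2021} substituted the four basic quaternions, and Gargate
and de Mello~\cite{GdM} approached the conjecture through gradings. As far
as we know, Theorems~\ref{main}, \ref{symbol}, and~\ref{oct} are new in
the stated generality. Our proofs do not use the special cases that were
known.

The argument has three steps. First, we substitute the elements $U^iV^j$
into $f$. The set of the substitutions with a nonzero value does not
depend on the algebra, and it is invariant under $\SL_2(\Z/q\Z)$, although
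this group need not act on the algebra (see Lemma~\ref{support}). Second,
we choose a substitution with a scalar value and one with a nonscalar value
that differ in as few arguments as possible. All substitutions between
them give zero, so the plane spanned by the two values lies in the image
(see Lemma~\ref{closest}). The finite group moves this plane to $\F+\F U$.
Third, for the sum of a scalar and a nilpotent matrix we add one more
substitution and choose the scalars $U^2$ and $V^2$ only afterwards (see
Proposition~\ref{unipotent}).

Section~\ref{prelim} contains the lemma on closest pairs and some standard
facts. Section~\ref{rootsec} treats algebras of prime degree. We settle the
quaternion algebras of characteristic different from $2$ in
Section~\ref{oddsec} and those of characteristic $2$ in
Section~\ref{twosec}. Section~\ref{octsec} is about octonions, and
Section~\ref{concl} says what remains open. Figure~\ref{dep} displays the
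logical order of the main statements.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 res/.style={draw,rounded corners=2pt,align=center,font=\footnotesize,
 minimum width=31mm,minimum height=9mm},
 thm/.style={res,very thick},x=45mm,y=13mm]
\node[thm] (oc) at (0,1) {Theorem~\ref{oct}\\ \emph{octonions}};
\node[res] (cl) at (0,0) {Lemma~\ref{closest}\\ \emph{closest pairs}};
\node[res] (su) at (0,-1) {Lemmas~\ref{support}, \ref{neighbor}\\ \emph{the support}};
\node[res] (pl) at (1,1) {Corollary~\ref{plane}\\ \emph{planes}};
\node[thm] (sy) at (1,0) {Theorem~\ref{symbol}\\ \emph{prime degree}};
\node[res] (un) at (1,-1) {Proposition~\ref{unipotent}\\ \emph{unipotent values}};
\node[res] (tw) at (2,1) {Proposition~\ref{two}\\ \emph{characteristic $2$}};
\node[thm] (ma) at (2,0) {Theorem~\ref{main}\\ \emph{quaternions}};
\node[res] (od) at (2,-1) {Proposition~\ref{odd}\\ \emph{characteristic $\ne2$}};
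\draw[->] (cl)--(oc); \draw[->] (cl)--(pl); \draw[->] (cl)--(sy);
\draw[->] (cl)--(un); \draw[->] (su)--(sy); \draw[->] (su)--(un);
\draw[->] (pl)--(tw); \draw[->] (sy)--(od); \draw[->] (un)--(od);
\draw[->] (tw)--(ma); \draw[->] (od)--(ma);
\end{tikzpicture}
\caption{Dependence of the results. Each arrow points to a statement
whose proof uses the statement at its start.}
\label{dep}
\end{figure}

\section{Preliminaries}
\label{prelim}

From now on $f$ is the polynomial~\eqref{fdef}, and $[X,Y]=XY-YX$. Since
$f$ is multilinear, $f(\cA)$ is closed under multiplication by scalars. It
is also closed under conjugation by the invertible elements of $\cA$. The
product rule for the derivation $X\mapsto[Z,X]$ gives
\begin{equation}
 [Z,f(X_1,\ldots,X_m)]=\sum_{l=1}^{m}f(X_1,\ldots,[Z,X_l],\ldots,X_m).
 \label{leibniz}
\end{equation}

We need the following standard facts on a quaternion algebra $\cA$ (see
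Voight~\cite{Voight}). We have $\cA\otimes_\F\Fbar\cong M_2(\Fbar)$, and
either $\cA$ is a division algebra or $\cA\cong M_2(\F)$. The bilinear
form $\tr(XY)$ is nondegenerate. The square of an element of $\cA_0$ is a
scalar, and the polarized Cayley--Hamilton identity reads
\begin{equation}
 XY+YX=\tr(X)Y+\tr(Y)X+\tr(XY)-\tr(X)\tr(Y).
 \label{CH}
\end{equation}
All nonzero nilpotent matrices in $M_2(\F)$ are conjugate over $\F$.

The rest of this section concerns an arbitrary multilinear map
$\Phi\colon\mathcal V_1\times\cdots\times\mathcal V_m\to\mathcal V$ of
vector spaces of finite dimension over $\F$. Let $G$ be a finite set, and
let vectors $e_{i,g}\in\mathcal V_i$ be given for $1\le i\le m$ and
$g\in G$. For $a=(a_1,\ldots,a_m)\in G^m$ we put
$\varphi(a)=\Phi(e_{1,a_1},\ldots,e_{m,a_m})$, and we let $\Sigma$ be the
set of the tuples $a$ with $\varphi(a)\ne0$.

\begin{definition}
\label{boxdef}
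For $a,b\in G^m$ let $\dist(a,b)$ be the number of the indices $i$ with
$a_i\ne b_i$. The box $B(a,b)$ is the set of the tuples $c\in G^m$ with
$c_i\in\{a_i,b_i\}$ for all $i$. Suppose that $\Sigma$ is the disjoint
union of two nonempty sets $\Sigma_0$ and $\Sigma_1$. A closest pair is a
pair $(a,b)\in\Sigma_0\times\Sigma_1$ for which $\dist(a,b)$ is as small
as possible.
\end{definition}

\begin{lemma}
\label{closest}
If $(a,b)$ is a closest pair, then $B(a,b)\cap\Sigma=\{a,b\}$, and every
vector in $\F\varphi(a)+\F\varphi(b)$ is a value of $\Phi$.
\end{lemma}

\begin{proof}
Let $c\in B(a,b)\setminus\{a,b\}$. Then both $\dist(a,c)$ and $\dist(c,b)$
are smaller than $\dist(a,b)$. The first inequality excludes
$c\in\Sigma_1$, and the second excludes $c\in\Sigma_0$.

Let $D=\{i:a_i\ne b_i\}$, choose $r\in D$, and let $\lambda,\mu\in\F$. Put
\[
 v_i=e_{i,a_i}\ \ (i\notin D),\qquad
 v_i=e_{i,a_i}+e_{i,b_i}\ \ (i\in D\setminus\{r\}),\qquad
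 v_r=\lambda e_{r,a_r}+\mu e_{r,b_r}.
\]
The expansion of $\Phi(v_1,\ldots,v_m)$ has one term for each tuple in
$B(a,b)$. Only the terms of $a$ and $b$ can be nonzero, and their sum is
$\lambda\varphi(a)+\mu\varphi(b)$.
\end{proof}

We recover a fact that is familiar from the work on $2\times2$
matrices~\cite{KMR2,Malev2014}.

\begin{corollary}
\label{plane}
If the values of $\Phi$ span a space of dimension at most $2$, then every
vector in this space is a value of $\Phi$.
\end{corollary}

\begin{proof}
This is clear in dimension at most $1$, so let the dimension be $2$.
Choose $G$ and the vectors $e_{i,g}$ so that they span $\mathcal V_i$ for
each $i$. Then the vectors $\varphi(a)$ span the same plane as the values
of $\Phi$. Fix $c\in\Sigma$, let $\Sigma_0$ consist of the $a\in\Sigma$
with $\varphi(a)\in\F\varphi(c)$, and let
$\Sigma_1=\Sigma\setminus\Sigma_0$. Both sets are nonempty. For a closest
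pair $(a,b)$ the vectors $\varphi(a)$ and $\varphi(b)$ are linearly
independent, and Lemma~\ref{closest} applies.
\end{proof}

\begin{example}
\label{threeex}
Corollary~\ref{plane} fails in dimension $3$. The values of the bilinear
map $(u,v)\mapsto(u_1v_1,u_1v_2,u_2v_1)$ on $\F^2\times\F^2$ span $\F^3$,
but $(0,1,1)$ is not a value.
\end{example}

\section{Values on the generalized centralizers for a root of unity}
\label{rootsec}

In this section $q$ is a prime and $\omega\in\F$ has order $q$. In
particular, $q\ne0$ in $\F$. We put $G=(\Z/q\Z)^2$ and
$\langle g,h\rangle=g_1h_2-g_2h_1$ for $g,h\in G$. For
$\alpha,\beta\in\F^\times$, the symbol algebra $(\alpha,\beta)_\omega$ is
the algebra with generators $U$, $V$ and relations $U^q=\alpha$,
$V^q=\beta$, and $UV=\omega VU$. It is central simple of degree
$q$~\cite[Section~2.5]{GS}.

\begin{lemma}
\label{lines}
Let $\cA$ be a central simple algebra of degree $q$, and let $U,V\in\cA$
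be invertible with $UV=\omega VU$. For $g\in G$ put $W_g=U^{g_1}V^{g_2}$,
with exponents between $0$ and $q-1$.
\begin{enumerate}
\item[(a)] The elements $W_g$ form a basis of $\cA$, and
$\cC_{\omega^{g_2}}(U)\cap\cC_{\omega^{-g_1}}(V)=\F W_g$.
\item[(b)] For $g,h\in G$ we have $W_gW_h\in\F^\times W_{g+h}$ and
$W_gW_h=\omega^{\langle g,h\rangle}W_hW_g$.
\item[(c)] We have $\tr W_0\ne0$, and $\tr W_g=0$ for $g\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $UW_gU^{-1}=\omega^{g_2}W_g$ and $VW_gV^{-1}=\omega^{-g_1}W_g$.
Thus the $q^2$ nonzero elements $W_g$ are common eigenvectors of two linear
maps, with distinct pairs of eigenvalues. Since $\dim\cA=q^2$, they form a
basis, and each common eigenspace is a line. This is (a).

By (a), the elements $U$ and $V$ generate $\cA$. The invertible elements
$U^q$ and $V^q$ commute with both, so they lie in $\F^\times$. Now (b)
follows from
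\[
 U^iV^jU^kV^l=\omega^{-jk}U^{i+k}V^{j+l}.
\]
Finally $\tr W_0=q$. For $g\ne0$ the element $W_g$ is conjugate to
$\zeta W_g$ for a power $\zeta\ne1$ of $\omega$, and so its trace is $0$.
\end{proof}

We use the notation of Section~\ref{prelim} with $\Phi=f$ and
$e_{i,g}=W_g$, so that $\varphi(a)=f(W_{a_1},\ldots,W_{a_m})$. The next
definition describes the set $\Sigma$ without reference to $\cA$.

\begin{definition}
\label{Pdef}
For $a\in G^m$ put $|a|=a_1+\cdots+a_m$ and
\[
 P(a)=\sum_{\sigma\in S_m}c_\sigma
 \prod_{\substack{i<j\\ \sigma(i)>\sigma(j)}}
 \omega^{\langle a_{\sigma(i)},a_{\sigma(j)}\rangle}.
\]
The support of $f$ is $\Sigma=\{a\in G^m:P(a)\ne0\}$. Its scalar part is
$\Sigma_0=\{a\in\Sigma:|a|=0\}$, and its nonscalar part is
$\Sigma_1=\Sigma\setminus\Sigma_0$.
\end{definition}

\begin{lemma}
\label{support}
Let $\cA$, $U$, and $V$ be as in Lemma~\ref{lines}.
\begin{enumerate}
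\item[(a)] We have $\varphi(a)\in\F^\times W_{|a|}$ for $a\in\Sigma$, and
$\varphi(a)=0$ for $a\notin\Sigma$.
\item[(b)] The polynomial $f$ has a nonscalar value on $\cA$ if and only
if $\Sigma_1\ne\emptyset$. It has a value of nonzero trace on $\cA$ if and
only if $\Sigma_0\ne\emptyset$.
\item[(c)] If $\Sigma_1\ne\emptyset$, then there is $b\in\Sigma$ with
$|b|=(1,0)$. If also $\Sigma_0\ne\emptyset$, then there is a closest pair
$(a,b)$ with $|b|=(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We sort the factors of $W_{a_{\sigma(1)}}\cdots W_{a_{\sigma(m)}}$ by
exchanging neighbors, one exchange for each inversion of $\sigma$. By
Lemma~\ref{lines}(b), this gives
$\varphi(a)=P(a)W_{a_1}\cdots W_{a_m}$, and the last product lies in
$\F^\times W_{|a|}$.

(b) Every value of $f$ is a linear combination of the values
$\varphi(a)$. Hence (b) follows from (a) and Lemma~\ref{lines}.

(c) Let $\SL_2(\Z/q\Z)$ act on each entry of a tuple in $G^m$. This group
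preserves the form $\langle\ ,\ \rangle$, and therefore it preserves $P$,
$\Sigma_0$, and $\Sigma_1$. It also preserves distances, so it permutes the
closest pairs. Since it is transitive on $G\setminus\{0\}$, we can move
$|b|$ to $(1,0)$.
\end{proof}

\begin{lemma}
\label{neighbor}
Let $b\in\Sigma$ with $|b|=(1,0)$. Then there is $b'\in\Sigma$ with
$\dist(b,b')=1$ and $|b'|=(0,1)$.
\end{lemma}

\begin{proof}
As $\Sigma$ does not depend on the algebra, we may work in
$(1,1)_\omega$. Let $z=(-1,1)\in G$. The value $\varphi(b)$ is a nonzero
multiple of $U$, and $W_zU=\omega^{-1}UW_z$. Hence
$[W_z,\varphi(b)]\ne0$. By~\eqref{leibniz} there is an index $l$ with
\[
 f(W_{b_1},\ldots,[W_z,W_{b_l}],\ldots,W_{b_m})\ne0.
\]
The commutator $[W_z,W_{b_l}]$ is a multiple of $W_{b_l+z}$. Thus the
tuple $b'$ obtained from $b$ by adding $z$ to the entry $b_l$ lies in
$\Sigma$, and $|b'|=|b|+z=(0,1)$.
\end{proof}

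\begin{proof}[Proof of Theorem~\ref{symbol}]
(a) By Lemmas~\ref{support} and~\ref{neighbor}, there are $b,b'\in\Sigma$
with $|b|=(1,0)$ and $|b'|=(0,1)$ that differ in a single position $l$.
Substitute $\lambda W_{b_l}+\mu W_{b'_l}$ for $x_l$ and $W_{b_i}$ for each
other $x_i$. The value is $\lambda\varphi(b)+\mu\varphi(b')$, where
$\varphi(b)\in\F^\times U$ and $\varphi(b')\in\F^\times V$.

(b) By Lemma~\ref{support}, there is a closest pair $(a,b)$ with
$\varphi(a)\in\F^\times$ and $\varphi(b)\in\F^\times U$.
Lemma~\ref{closest} shows that $\F+\F U\subseteq f(\cA)$.
\end{proof}

\begin{example}
\label{prodex}
Let $q=2$ and $f=[x_1,x_2][x_3,x_4]$. In $(\alpha,\beta)_{-1}$ we have
$[U,V]=2UV$ and $[U,UV]=2\alpha V$. The substitutions $(U,V,U,V)$ and
$(U,V,U,UV)$ have the values $-4\alpha\beta$ and $4\alpha\beta U$. They
give a closest pair, and
\[
 f(U,V,U,\lambda V+\mu UV)=4\alpha\beta(-\lambda+\mu U).
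\]
\end{example}

\section{\texorpdfstring{Quaternion algebras of characteristic different from $2$}{Quaternion algebras of characteristic different from 2}}
\label{oddsec}

In this section the characteristic of $\F$ is not $2$, and we apply
Section~\ref{rootsec} with $q=2$ and $\omega=-1$. The basis of
$(\alpha,\beta)_{-1}$ is $1,U,V,UV$. Its last three elements anticommute,
and therefore
\begin{equation}
 (y_1U+y_2V+y_3UV)^2=\alpha y_1^2+\beta y_2^2-\alpha\beta y_3^2
 \qquad(y_1,y_2,y_3\in\F).
 \label{square}
\end{equation}
Theorem~\ref{symbol} does not reach the sum of a nonzero scalar and a
nonzero nilpotent matrix. The next proposition supplies these values.

\begin{proposition}
\label{unipotent}
Suppose that $\Sigma_0$ and $\Sigma_1$ are nonempty. Then
$\lambda+N\in f(M_2(\F))$ for every $\lambda\in\F^\times$ and every
nonzero nilpotent matrix $N\in M_2(\F)$.
\end{proposition}

\begin{proof}
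It is enough to find $\alpha,\beta\in\F^\times$ and one value
$\lambda_0+N_0$ of $f$ on $(\alpha,\beta)_{-1}$ with
$\lambda_0\in\F^\times$, $N_0\ne0$, and $N_0^2=0$. Indeed, this algebra is
then not a division algebra, so it is isomorphic to $M_2(\F)$. The value
$\lambda+(\lambda/\lambda_0)N_0$ is conjugate to $\lambda+N$.

By Lemma~\ref{support}(c) there is a closest pair $(a,b)$ with
$|b|=(1,0)$. Put $D=\{i:a_i\ne b_i\}$ and $d=|D|$. By
Lemma~\ref{neighbor} there is $b'\in\Sigma_1$ with $|b'|=(0,1)$ that
differs from $b$ in a single position $l$. These choices do not involve
$\alpha$ and $\beta$. In every algebra $(\alpha,\beta)_{-1}$ we have
\[
 \varphi(a)\in\F^\times,\qquad\varphi(b)=\kappa U,\qquad
 \varphi(b')=\kappa'V,
\]
with $\kappa,\kappa'\in\F^\times$ that may depend on $\alpha$ and $\beta$.

Suppose first that $l\in D$. Then $\dist(a,b')\le d$, so $(a,b')$ is also
a closest pair, and $b'_l\ne a_l$. Take $(\alpha,\beta)=(1,-1)$, and put
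\[
 X_i=W_{a_i}\ \ (i\notin D),\qquad
 X_i=W_{a_i}+W_{b_i}\ \ (i\in D\setminus\{l\}),\qquad
 X_l=W_{a_l}+\frac1{\kappa}W_{b_l}+\frac1{\kappa'}W_{b'_l}.
\]
Every tuple in the expansion of $f(X_1,\ldots,X_m)$ lies in $B(a,b)$ or in
$B(a,b')$. By Lemma~\ref{closest}, the value is $\varphi(a)+U+V$, and
$(U+V)^2=0$ by~\eqref{square}.

Suppose now that $l\notin D$, so that $a_l=b_l$. For $S\subseteq D$ let
$b^S$ be the tuple with the entries $a_i$ for $i\in S$ and $b'_i$ for
$i\notin S$. We claim that
\begin{equation}
 b^S\in\Sigma\quad\text{implies}\quad b^S\in\Sigma_1\ \text{ and }\ |S|\le1.
 \label{few}
\end{equation}
If $b^S\in\Sigma_0$, then $|S|=\dist(b^S,b')\ge d$, and hence $S=D$. This
is impossible, because
\[
 |b^D|=|a|+b'_l-b_l=|b'|-|b|\ne0.
\]
If $b^S\in\Sigma_1$, then $d-|S|+1=\dist(a,b^S)\ge d$. This
proves~\eqref{few}.

For $r\in D$ write $b^r$ in place of $b^{\{r\}}$. If $b^r\in\Sigma$, then
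$|b^r|\ne0$ by~\eqref{few}, and $|b^r|\ne|b'|$ because $a_r\ne b_r$. So
$|b^r|$ is $(1,0)$ or $(1,1)$. Let $R$ be the set of the $r\in D$ with
$b^r\in\Sigma$ and $|b^r|=(1,1)$. This set depends only on the support and
on $a$, $b$, $b'$. We may therefore choose
\[
 (\alpha,\beta)=(1,-1)\ \text{ if }R=\emptyset,\qquad
 (\alpha,\beta)=(2,2)\ \text{ if }R\ne\emptyset.
\]
In this algebra we have $\varphi(b^r)=\kappa_rUV$ with
$\kappa_r\in\F^\times$ for $r\in R$, and
$\sum_{r\in D\setminus R}\varphi(b^r)=\rho U$ with $\rho\in\F$.

Let $t\in\F^\times$, let $s_r\in\F^\times$ for $r\in R$, and let $s_r=1$
for $r\in D\setminus R$. Put
\[
 X_i=W_{a_i}\ \ (i\notin D\cup\{l\}),\qquad
 X_i=s_iW_{a_i}+W_{b_i}\ \ (i\in D),\qquad
 X_l=W_{a_l}+tW_{b'_l}.
\]
The tuples in the expansion of $f(X_1,\ldots,X_m)$ are those of $B(a,b)$
and the tuples $b^S$. By Lemma~\ref{closest} and~\eqref{few},
\begin{equation}
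 f(X_1,\ldots,X_m)=\Bigl(\prod_{i\in D}s_i\Bigr)\varphi(a)
 +(\kappa+t\rho)U+t\kappa'V+t\Bigl(\sum_{r\in R}s_r\kappa_r\Bigr)UV.
 \label{value}
\end{equation}
The first term is a nonzero scalar $\lambda_0$. Since
$\kappa'\ne-\kappa'$, there is $\varepsilon\in\{1,-1\}$ with
$\varepsilon\kappa'\ne\rho$. We take
$t=\kappa/(\varepsilon\kappa'-\rho)$, so that
$\kappa+t\rho=t\varepsilon\kappa'$.

If $R=\emptyset$, the value~\eqref{value} is
$\lambda_0+t\kappa'(\varepsilon U+V)$, and
$(\varepsilon U+V)^2=1-1=0$.

Let $R\ne\emptyset$. The field $\F$ has at least three elements, so every
nonzero element is a sum of two nonzero elements, and by induction it is a
sum of any positive number of nonzero elements. Hence we can choose the
$s_r\in\F^\times$ with $\sum_{r\in R}s_r\kappa_r=\kappa'$. The
value~\eqref{value} is then $\lambda_0+t\kappa'(\varepsilon U+V+UV)$, and
$(\varepsilon U+V+UV)^2=2+2-4=0$ by~\eqref{square}.
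\end{proof}

\begin{proposition}
\label{odd}
For every quaternion algebra $\cA$ over $\F$ we have
\[
 f(\cA)=\begin{cases}
 \{0\}&\text{if }\Sigma_0=\emptyset\text{ and }\Sigma_1=\emptyset,\\
 \F&\text{if }\Sigma_0\ne\emptyset\text{ and }\Sigma_1=\emptyset,\\
 \cA_0&\text{if }\Sigma_0=\emptyset\text{ and }\Sigma_1\ne\emptyset,\\
 \cA&\text{if }\Sigma_0\ne\emptyset\text{ and }\Sigma_1\ne\emptyset.
 \end{cases}
\]
\end{proposition}

\begin{proof}
We have $\cA=\F\oplus\cA_0$. For $X,Y\in\cA_0$ the identity~\eqref{CH}
reads $XY+YX=\tr(XY)$, and this form is nondegenerate on $\cA_0$. Hence
there are elements $U\in\cA_0$ with $U^2\ne0$. The orthogonal complement in
$\cA_0$ of any such $U$ is a nondegenerate plane, so it contains an element
$V$ with $V^2\ne0$. Then $U$ and $V$ are invertible and $UV=-VU$. Thus
Section~\ref{rootsec} applies to $\cA$, with any such $U$.

By Lemma~\ref{support}(a), the image is contained in the stated space, and
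it contains $\F$ if $\Sigma_0\ne\emptyset$. This settles the first two
cases. Let $\Sigma_1\ne\emptyset$, and let $X\in\cA_0$ be nonzero.

If $X^2\ne0$, we take $U=X$ in Theorem~\ref{symbol}. It gives
$X\in f(\cA)$, and it gives $\F+\F X\subseteq f(\cA)$ if
$\Sigma_0\ne\emptyset$.

If $X^2=0$, then $\cA\cong M_2(\F)$. The algebra $(1,-1)_{-1}$ contains the
nonzero nilpotent element $U+V$, so it is also isomorphic to $M_2(\F)$. By
Theorem~\ref{symbol}(a), this element is a value of $f$. Hence its
conjugate $X$ is a value. If $\Sigma_0\ne\emptyset$, then $\lambda+X$ is a
value for every $\lambda\in\F^\times$ by Proposition~\ref{unipotent}.

Thus $\cA_0\subseteq f(\cA)$, and $f(\cA)=\cA$ if
$\Sigma_0\ne\emptyset$.
\end{proof}

\section{\texorpdfstring{Quaternion algebras of characteristic $2$}{Quaternion algebras of characteristic 2}}
\label{twosec}

Let $\F$ have characteristic $2$, and let $\cA$ be a quaternion algebra
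over $\F$. There is no root of unity of order $2$ in $\F$, and we replace
the generalized centralizers by their additive analogues. For $L\in\cA$
with $\tr L=1$ and $j\in\Z/2\Z$ put
\[
 \cM_j(L)=\{X\in\cA:[L,X]=jX\}.
\]
The eigenvalues of $L$ in $\Fbar$ have sum $1$, so they are distinct. We
can therefore identify $\cA\otimes_\F\Fbar$ with $M_2(\Fbar)$ so that $L$
is diagonal. Then $\cM_0(L)\otimes\Fbar$ consists of the diagonal matrices,
and $\cM_1(L)\otimes\Fbar$ is spanned by $E_{12}$ and $E_{21}$. It follows
that $\cA=\cM_0(L)\oplus\cM_1(L)$, that both summands have dimension $2$,
and that $\cM_i(L)\cM_j(L)\subseteq\cM_{i+j}(L)$.

\begin{lemma}
\label{additive}
Suppose that $f$ has a nonscalar value on $\cA$, and let $\tr L=1$. Then
$f(\cA)$ contains $\cM_1(L)$ and $\F$. If $f$ has a value of nonzero
trace, then $f(\cA)$ contains $L$.
\end{lemma}

\begin{proof}
Write $\cM_j=\cM_j(L)$. For $k\in(\Z/2\Z)^m$ put $|k|=k_1+\cdots+k_m$, and
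let $\cS_k$ be the set of the values of $f$ on
$\cM_{k_1}\times\cdots\times\cM_{k_m}$. It lies in the plane $\cM_{|k|}$,
so it is a subspace by Corollary~\ref{plane}. By multilinearity,
$\cS_k\otimes\Fbar$ is the span of the values of $f$ on the product of the
spaces $\cM_{k_i}\otimes\Fbar$. Hence it is invariant under conjugation by
the invertible diagonal matrices and by $E_{12}+E_{21}$.

Let $|k|=1$. If $t\in\Fbar^\times$ and $t^2\ne1$, then conjugation by
$\diag(t,1)$ has distinct eigenvalues on $E_{12}$ and $E_{21}$. Conjugation
by $E_{12}+E_{21}$ exchanges these two matrices. So no line is invariant,
and $\cS_k$ is $\{0\}$ or $\cM_1$.

Let $|k|=0$. Conjugation by $E_{12}+E_{21}$ exchanges the diagonal
entries. In characteristic $2$ the only invariant line of diagonal matrices
is the line of the scalars. So $\cS_k$ is $\{0\}$, $\F$, or $\cM_0$.

The sum $\cS$ of all the spaces $\cS_k\otimes\Fbar$ is the span of
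$f(M_2(\Fbar))$. It is invariant under all conjugations and contains a
nonscalar matrix. Every nonscalar matrix has a conjugate that is not
diagonal, so $\cS_k=\cM_1$ for some $k$ with $|k|=1$. Then $\cS$ contains
$E_{12}$ and its conjugate $E_{11}+E_{12}+E_{21}+E_{22}$. Hence
$\cS_k\ne\{0\}$ for some $k$ with $|k|=0$, and this space contains $\F$.

Finally, the trace vanishes on $\cM_1$ and on $\F$. If it does not vanish
on $f(\cA)$, then $\cS_k=\cM_0$ for some $k$, and $L\in\cM_0$.
\end{proof}

\begin{proposition}
\label{two}
The image $f(\cA)$ is one of the spaces $\{0\}$, $\F$, $\cA_0$, and $\cA$.
\end{proposition}

\begin{proof}
If all values are scalars, the image is $\{0\}$ or $\F$. Suppose that
there is a nonscalar value. Elements of trace $1$ exist, so
$\F\subseteq f(\cA)$ by Lemma~\ref{additive}. Let $X\in\cA_0$ be
nonscalar. The trace form is nondegenerate, and $1$ and $X$ are linearly
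independent. Hence there is $L$ with $\tr L=1$ and $\tr(XL)=0$.
By~\eqref{CH} we have $[L,X]=LX+XL=X$, so that $X\in\cM_1(L)$, and $X$ is
a value by Lemma~\ref{additive}. Thus $\cA_0\subseteq f(\cA)$.

If the inclusion is strict, then $f$ has a value of nonzero trace, and
Lemma~\ref{additive} shows that every element of trace $1$ is a value. The
multiples of these elements include all of $\cA\setminus\cA_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{odd} if the characteristic of $\F$ is not $2$, and
Proposition~\ref{two} if it is $2$.
\end{proof}

\section{Octonion division algebras}
\label{octsec}

Let the characteristic of $\F$ be different from $2$, let $\cO$ be an
octonion division algebra over $\F$, and put $G=(\Z/2\Z)^3$. We use the
standard bases given by the doubling process (see Springer and
Veldkamp~\cite[Chapter~1]{SV} and Albuquerque and Majid~\cite{AlbMaj}).
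For every nonzero $U\in\cO_0$ there is a basis $(W_g)_{g\in G}$ of $\cO$
with $W_0=1$, $W_{(1,0,0)}=U$, $W_g\in\cO_0$ for $g\ne0$, and
$W_gW_h\in\F^\times W_{g+h}$, such that
\begin{equation}
 W_gW_h=\pm W_hW_g,\qquad (W_gW_h)W_k=\pm W_g(W_hW_k).
 \label{signs}
\end{equation}
The first sign is negative exactly when $g$ and $h$ are linearly
independent over $\Z/2\Z$. The second is negative exactly when $g$, $h$,
and $k$ are linearly independent.

\begin{proof}[Proof of Theorem~\ref{oct}]
Let $f$ be a nonassociative multilinear polynomial. If all its values are
scalars, the image is $\{0\}$ or $\F$. Suppose that there is a nonscalar
value. Fix a nonzero $U\in\cO_0$ and a basis as above, and put
$\varphi(a)=f(W_{a_1},\ldots,W_{a_m})$ for $a\in G^m$.

Each word of $f$ can be changed into $(\cdots(x_1x_2)\cdots)x_m$ by a
fixed sequence of steps, each of which exchanges the two factors of a
product or moves a pair of brackets. When we substitute $W_{a_i}$ for
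$x_i$, each step contributes a sign from~\eqref{signs}. This sign depends
only on whether certain sums of entries of $a$ are linearly independent.
Therefore
\[
 \varphi(a)=P(a)\,(\cdots(W_{a_1}W_{a_2})\cdots)W_{a_m},
\]
where $P\colon G^m\to\F$ is invariant under $\GL_3(\Z/2\Z)$. Define
$\Sigma$, $\Sigma_0$, and $\Sigma_1$ from $P$ as in Definition~\ref{Pdef}.
Then $\varphi(a)\in\F^\times W_{|a|}$ for $a\in\Sigma$, and
$\Sigma_1\ne\emptyset$. The group $\GL_3(\Z/2\Z)$ is transitive on
$G\setminus\{0\}$, so some $b\in\Sigma$ has $|b|=(1,0,0)$. Hence $U$ is a
value of $f$. As $U$ was arbitrary, $\cO_0\subseteq f(\cO)$.

If some value has nonzero trace, then $\Sigma_0\ne\emptyset$. By the same
transitivity there is a closest pair $(a,b)$ with $|b|=(1,0,0)$, and
Lemma~\ref{closest} gives $\F+\F U\subseteq f(\cO)$. These planes cover
$\cO$ as $U$ varies.
\end{proof}

\section{Concluding remarks}
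\label{concl}

Theorem~\ref{main} completes the case $n=2$ of the L'vov--Kaplansky
conjecture, for polynomials of every degree and over every field. It does
not settle the conjecture for any $n\ge3$. Closest pairs produce planes in
the image, and planes suffice in degree $2$ because every element of a
quaternion algebra lies in a subalgebra of dimension $2$. For $n=3$ one
would like to find all diagonal matrices in the image, and
Example~\ref{threeex} shows that multilinearity alone does not give spaces
of dimension $3$.

One obstacle for $n=3$ appears in the work of Kanel-Belov, Malev, and
Rowen~\cite{KMR3}. It is the possible existence of a multilinear polynomial
that has a nonscalar value although the cubes of all its values are
scalars. Theorem~\ref{symbol}(a) does not exclude such a polynomial,
because for $q=3$ the cube of every element of $\F U+\F V$ is a scalar. Is
$\F U+\F U^2$ always contained in the image under the assumptions of that
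theorem? By Lemma~\ref{closest}, it would be enough to find tuples
$a,b\in\Sigma$ with $|a|=(1,0)$ and $|b|=(2,0)$ whose box contains no
other element of $\Sigma$; the second half of the proof of that lemma uses
only this property.

We have not treated split octonion algebras or octonion algebras of
characteristic $2$. In the split case of characteristic different from
$2$, the proof in Section~\ref{octsec} still applies to the elements
$\lambda+U$ with $U\in\cO_0$ and $U^2\ne0$. What is missing there is a
treatment of the elements with $U^2=0$, as in
Proposition~\ref{unipotent}.

\end{document}
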